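\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\MFS}{\mathcal{MF}^s}

\begin{document}

\noindent{\Large\bfseries The diameter of simultaneous flip graphs of surfaces}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\em Abstract.}
We show that, up to homeomorphism, any two triangulations of a genus $g$ surface with $n$ labelled marked points are related by $O(\log(g+n))$ simultaneous flips. This order of growth is optimal, and it closes the gap between $\log$ and $\log^2$ left by Disarlo and Parlier. The result extends to all orientable surfaces of finite type, with or without boundary.

\section{Introduction}\label{sec:intro}

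Flips give a combinatorial measure of how far apart two triangulations of a surface are. For a polygon, the graph they define is the $1$-skeleton of the associahedron, whose diameter is known exactly \cite{STT,Pournin}. For a surface with more topology, the flip graph is typically infinite and serves as a model for the mapping class group. Identifying homeomorphic triangulations gives a finite graph again. For a surface $\Sigma_{g,n}$ of genus $g$ with $n$ labelled marked points, its diameter grows like $g\log g+n\log n$ \cite{DP19}.

One obtains a metric of $\ell^\infty$ type by allowing any number of flips in a single move, as long as no two of them involve the same triangle. With these \emph{simultaneous flips}, the diameter becomes logarithmic for polygons \cite{Galtier} and for unlabelled plane triangulations \cite{Bose}. Rafi and Tao \cite{RT} proved that the diameter is also logarithmic for trivalent graphs under simultaneous Whitehead moves, and used this to estimate the diameter of the thick part of moduli space. Their moves are free to ignore the cyclic orders at the vertices, which flips must respect.

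The \emph{modular simultaneous flip graph} $\MFS(\Sigma)$ of a general surface was introduced by Disarlo and Parlier \cite{DP}. They showed that the diameter of $\MFS(\Sigma_{g,n})$ is at least of order $\log(g+n)$ and at most of order $(\log(g+n))^2$, and they raised the problem of finding the true rate of growth. They obtained a logarithmic upper bound when the genus is fixed and the points are unlabelled. To our knowledge these bounds have not been improved; they are the ones quoted in the recent paper \cite{Abadie}. We prove that the lower bound gives the right answer.

\begin{theorem}\label{thm:intro}
There is a constant $U>0$ such that, for all $g\geq0$ and $n\geq1$ with $2g+n\geq3$, any two triangulations of $\Sigma_{g,n}$ are related, up to a homeomorphism fixing every marked point, by at most
$$U\log(g+n)$$
simultaneous flips.
\end{theorem}

This is a special case of the following statement, in which boundary is allowed and the marked points may be labelled or not. All logarithms are in base $2$.

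\begin{theorem}\label{thm:general}
There is a constant $V>0$ such that, for every connected orientable marked surface $\Sigma$ of finite type whose triangulations have $N\geq2$ triangles,
$$\tfrac12\log N-\log\log N-V\;\leq\;\diam(\MFS(\Sigma))\;\leq\;V\log N.$$
\end{theorem}

The argument of \cite{DP} splits the surface in half at logarithmic cost and then recurses, which accounts for the second logarithm. We avoid this recursion in different ways for punctures and for genus. To sort the punctures, we use some of them as base points for a pants decomposition, and we run a Bene\v{s} permutation network \cite{Benes} on the others. This step is close in spirit to the tree sorting algorithm of \cite{RT}. For the genus, we show that a quarter of the handles can be split off in logarithmically many moves, and that a triangulation cancels against its mirror image at the same cost. Repeating the first operation would again give $\log^2$. The second one lets us carry out all the repetitions at the same time, by a finite version of the Eilenberg--Mazur swindle. The constants are effective, but we make no attempt to estimate them.

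\medskip
\noindent{\bf Organization.}
Section \ref{sec:prelim} sets up the language of dual graphs and contains the basic lemmas. Punctured spheres are treated in Section \ref{sec:spheres}, and surfaces with one marked point in Section \ref{sec:genus}. The two are combined in Section \ref{sec:hybrid}. Section \ref{sec:lower} contains the lower bound and some questions.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with a non-empty finite set of marked points. It has $b\geq0$ boundary curves, each carrying at least one marked point. There are $p$ marked points on the boundary, and the other $s$ are called \emph{punctures}. Triangulations have the marked points as vertices, and may contain loops, multiple arcs and self-folded triangles. Each of them has
$$N=4g+2s+2b+p-4$$
triangles, and we assume $N\geq1$.

The vertices of $\MFS(\Sigma)$ are the triangulations of $\Sigma$ up to orientation preserving homeomorphisms that fix every marked point. Two of them are adjacent if they differ by flips in quadrilaterals no two of which share a triangle. We write $d$ for the distance. Allowing more homeomorphisms, for instance by unlabelling points, gives a quotient of this graph, so upper bounds carry over.

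\medskip
\noindent{\bf Dual graphs.}
Unless otherwise stated, a \emph{graph} is a connected trivalent graph with a cyclic order of the half-edges at each vertex. Some half-edges may be left unpaired; they are called \emph{legs} and do not count as edges. A \emph{face} is a closed walk that always turns left, and that turns back at the end of each leg.

Every triangulation has a dual graph. Its vertices, edges and legs correspond to triangles, interior arcs and boundary arcs. Faces without legs correspond to punctures, and we call them punctures too. The other faces correspond to boundary curves. Legs and punctures are labelled. The \emph{type} of a graph consists of its genus, the labels of its punctures, and the cyclic sequence of legs in each remaining face. By the classification of surfaces, the vertices of $\MFS(\Sigma)$ are exactly the graphs of one type, up to isomorphisms preserving labels and cyclic orders.

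A flip contracts an edge that is not a loop, and expands the resulting vertex in the other way compatible with the cyclic order. A simultaneous flip does this to a set of edges no two of which share a vertex.

A \emph{piece} of a graph $G$ is a connected component of what is left after cutting some edges into pairs of legs. Flips of a piece are flips of $G$, and sequences of flips in vertex-disjoint pieces can be run at the same time. So if each member of a family of disjoint pieces is replaced by a graph at distance at most $t$ from it, then $G$ moves a distance at most $t$.

Any two triangulations of a marked surface are related by flips \cite{Hatcher}, and up to relabelling there are finitely many graphs of a given size. Hence there is a constant $K$ such that two graphs of the same type with at most $15$ vertices are at distance at most $K$. A \emph{local move} replaces any number of disjoint pieces, each with at most $15$ vertices, by graphs of the same types. It costs at most $K$ simultaneous flips.

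For graphs with $N$ vertices, we write
$$G\approx G'$$
to mean that $d(G,G')\leq C\log(N+1)$ for an absolute constant $C$. The constant may differ from one statement to the next. We will only ever chain a bounded number of such statements, although one statement may be applied in arbitrarily many disjoint pieces at once.

Trees are dual to triangulated polygons, so the theorem on polygons of Galtier, Hurtado, Noy, P\'erennes and Urrutia \cite{Galtier} (see also \cite[Theorem 4.4]{Bose}) reads as follows.

\begin{theorem}\label{thm:polygon}
If $T$ and $T'$ are trees with the same cyclic sequence of legs, then $T\approx T'$.
\end{theorem}

A \emph{rooted} graph has a distinguished leg, its root. The other legs of a rooted tree are its \emph{leaves}, ordered from left to right. A rooted tree with one leaf is understood to be a bare edge. The \emph{comb} is the rooted tree whose vertices form a path starting at the root, with one leaf on the left of each vertex and the last leaf at the end of the path.

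Cycles are always simple, and may have length $1$ or $2$. Each vertex of a cycle has a \emph{third half-edge}, which points to one of the two sides of the cycle. A \emph{petal} is a rooted graph consisting of a loop and a leg; it encloses one puncture. A \emph{ring} is a cycle of length $2$ with one leg on each side.

\begin{lemma}\label{lem:cycles}
Consider a family of vertex-disjoint cycles in a graph $G$.
\begin{enumerate}
\item[(a)] One local move turns it into a family of vertex-disjoint cycles, in which a cycle of length $\ell$ has become one of length at most $\ell-\lfloor\ell/3\rfloor$.
\item[(b)] Choose an edge in each cycle, and list the third half-edges on each side in order, starting from that edge. Replace each cycle by a ring with two rooted trees attached, whose leaves are the two lists. If one list is empty, use a petal with one tree attached instead. For any choice of the trees, the resulting graph $G'$ satisfies $G\approx G'$.
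\end{enumerate}
\end{lemma}

\begin{proof}
(a) A cycle of length $\ell$ contains $\lfloor\ell/3\rfloor$ disjoint paths with three vertices. Regard such a path as a tree with five legs: two along the cycle, and three third half-edges. Two of the latter lie on the same side and are consecutive in the cyclic order. Replace the path by a tree in which these two meet at a vertex. The cycle no longer passes through that vertex.

(b) Cut the chosen edge and all third half-edges. The cycle becomes a tree whose legs are, in cyclic order, one half of the chosen edge, the first list, the other half, and the second list. Cutting the corresponding edge of the ring or petal gives a tree with the same legs in the same order. Apply Theorem \ref{thm:polygon} to all these pieces at once.
\end{proof}

To \emph{mark} a puncture is to subdivide an edge of that face and attach a new leg pointing into the face. On the surface, this replaces the puncture by a boundary curve with one marked point. The puncture of a petal can be marked in only one way, and the result is a ring.

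\begin{lemma}\label{lem:mark}
Let $G,G'$ be graphs of the same type, and let $G_+,G'_+$ be obtained by marking each puncture of a set $F$ once in both graphs.
\begin{enumerate}
\item[(a)] If the punctures of $F$ lie in petals both in $G$ and in $G'$, then $d(G_+,G'_+)\leq K\,d(G,G')$.
\item[(b)] If $G$ has no legs and $F$ is a single puncture, then $d(G,G')\leq d(G_+,G'_+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a simultaneous flip from a graph $G_1$ to a graph $G_2$, and any marking of $F$ in $G_1$. An edge has two sides, so it carries at most two new vertices. For each flipped edge, its endpoints and the new vertices on it form a path with at most four vertices. Replace this path by the flipped edge, with each new leg moved, within its face, onto one of the four adjacent half-edges. The cyclic order of the legs of the piece is unchanged. So this is a local move, and it produces a marking of $F$ in $G_2$. Repeat this along a shortest path from $G$ to $G'$. The final marking is $G'_+$, by uniqueness.

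(b) Along a path from $G_+$ to $G'_+$, delete the leg from each graph and smooth out its vertex. A flip of an edge at that vertex has no effect on the result. The other flips of a simultaneous flip descend to a simultaneous flip.
\end{proof}

\noindent{\bf Sums and words.}
The \emph{sum} $A_1+\dots+A_k$ of rooted graphs is formed by gluing their roots, in order, to the leaves of a rooted tree. The faces containing the roots merge into one, the other faces are unchanged, and the genera add. By Theorem \ref{thm:polygon}, the choice of the tree only matters up to $\approx$.

On each boundary curve $B$ we fix a marked point. This orders the legs of $B$ linearly. The \emph{comb of $B$} is the comb with these legs as leaves. The \emph{hole of $B$} is a ring with the comb of $B$ glued to one leg, rooted at the other leg.

A \emph{word} is a finite sequence of letters, each of which is a leg, a petal, a hole, one of the two ends of a \emph{band}, or one of the two ends of a ring. To form its graph, take a rooted tree whose leaves are the letters. Attach the petals and holes at their leaves, glue the two ends of each band to each other, and attach each ring by its two legs to its two ends. Again the tree only matters up to $\approx$, and we use the same name for a word and its graph. In the words we meet, the only punctures are those of the petals.

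Conversely, suppose that removing some disjoint petals, holes and rings from a rooted graph leaves a connected graph that contains the root and to which they are all attached. Then a spanning tree of what is left presents the graph as a word, whose bands are the edges outside the tree.

The first paragraph of the next proof follows \cite[Lemma 2.2]{DP}.

\begin{lemma}\label{lem:word}
Suppose that $\Sigma$ has a boundary curve $B_0$ and is not a polygon. Then every graph $G$ of the type of $\Sigma$ satisfies $G\approx G'$, where $G'$ is the comb of $B_0$ glued root to root to a word. The word consists of bands, one petal for each puncture, and one hole for each boundary curve other than $B_0$.
\end{lemma}

\begin{proof}
Let $v$ be the fixed marked point of $B_0$. Cutting the edges outside a spanning tree of $G$ cuts $\Sigma$ into a polygon. By Theorem \ref{thm:polygon}, we may assume that the polygon is triangulated as a fan whose apex is a copy of $v$. An interior arc of $\Sigma$ with no endpoint at $v$ then appears twice as a side of the polygon, each time opposite the apex in a triangle of the fan. Each triangle has only one side opposite the apex, so all these arcs can be flipped simultaneously. After this, every interior arc has an endpoint at $v$.

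Now if a triangle has two corners away from $v$, they are joined by a boundary arc. No triangle has three such corners, since it would be all of $\Sigma$. In the dual graph, consider the faces other than that of $B_0$. If $B_0$ has at least two legs, consider also the part of its face that runs from the first leg to the last. These walks only pass through corners away from $v$. So, ignoring the trips along legs, they visit no vertex twice and are pairwise vertex-disjoint.

The faces other than that of $B_0$ are therefore disjoint cycles. On one side of such a cycle, the third half-edges are exactly the legs of the face. On the other side there is at least one, since the graph is connected and contains the legs of $B_0$. Lemma \ref{lem:cycles}(b) turns these cycles into petals and holes. For a boundary curve, we choose an edge dual to an arc ending at its fixed marked point.

The remaining walk, if present, is a path, which we regard as a piece. The legs of $B_0$ are consecutive among its legs, and it has other legs because $\Sigma$ is not a polygon. By Theorem \ref{thm:polygon}, we can replace it by a tree containing the comb of $B_0$.

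The comb of $B_0$, the petals and the holes are each attached by a single edge. Removing them leaves a connected graph, and a spanning tree of it gives the word. If nothing is left, the word has a single letter.
\end{proof}

\section{Punctured spheres}\label{sec:spheres}

Let $\Omega'_n$ be the disk with $n\geq1$ labelled punctures and one marked point on its boundary.

\begin{theorem}\label{thm:disk}
There is a constant $A>0$ such that $\diam(\MFS(\Omega'_n))\leq A\log(n+1)$.
\end{theorem}

We need two lemmas. The first is the dual form of the way petals are separated in \cite[Theorem 3.1]{DP}.

\begin{lemma}\label{lem:extract}
Let $S$ be a set of petals of a word $w$. Let $w'$ be obtained by deleting them from $w$ and appending them at the end in reverse order. Then $w\approx w'$.
\end{lemma}

\begin{proof}
Use the comb as the tree of $w$. A petal of $S$ that hangs on the left forms, with the adjacent vertex of the comb, a piece dual to a once-punctured bigon. Hanging it on the right instead does not change the type of this piece. So one local move takes all these petals to the right. The leaves now read as follows: the letters still on the left, then the last letter of $w$, then the letters on the right in reverse order. This is $w'$, whether or not the last letter is in $S$.
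\end{proof}

The second lemma is due to Bene\v{s} \cite{Benes}. Let $\Pi_i$ be the group of permutations of $\{0,1\}^r$ that change at most the $i$-th coordinate of each point.

\begin{lemma}\label{lem:benes}
For any ordering $i_1,\dots,i_r$ of the coordinates, every permutation of $\{0,1\}^r$ belongs to $\Pi_{i_1}\Pi_{i_2}\cdots\Pi_{i_r}\cdots\Pi_{i_2}\Pi_{i_1}$.
\end{lemma}

\begin{proof}
Group the points into pairs that differ in coordinate $i_1$. A permutation $\pi$ defines a $2$-regular bipartite multigraph, with one edge from the pair of $x$ to the pair of $\pi(x)$ for each $x$. Split its edges into two perfect matchings, numbered $0$ and $1$. Multiplying $\pi$ on both sides by elements of $\Pi_{i_1}$, we can arrange that both $x$ and $\pi(x)$ have the number of their edge as $i_1$-th coordinate. Now apply induction to the two halves of the cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
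By Lemma \ref{lem:word}, every graph of this type is $\approx$ to a word. The word has no bands, since the graph has rank $n$ and contains $n$ petals. So we must show that $w\approx\pi w$ for every word $w$ of $n$ petals and every permutation $\pi$. Here $\pi G$ denotes $G$ with its punctures relabelled by $\pi$. Note that relabelling is an isometry.

For $n\leq3$, a local move suffices. Otherwise let $r\geq1$ be the largest integer with $3\cdot2^r-2\leq n$, so that $n<6\cdot2^r$. Every permutation is a product of two involutions. Every involution is a product of six involutions, each made of at most $2^{r-1}$ transpositions. We may therefore assume that $\pi$ is supported on a set $S$ of $2^r$ labels.

We construct a graph on which $S$ is easy to permute. Fix a graph $Y$ dual to a pair of pants with one marked point on each boundary curve. It has five vertices, and three faces with one leg each. Take one leg as the root and number the others $0$ and $1$. Let $Y(X_0,X_1)$ be the result of gluing rooted graphs $X_0,X_1$ to these two legs. Below, each root is the only leg of its face, so each gluing creates one puncture. The replacement
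\begin{equation}\label{eq:swap}
Y\big(Y(X_{00},X_{01}),Y(X_{10},X_{11})\big)\ \longrightarrow\ Y\big(Y(X_{00},X_{10}),Y(X_{01},X_{11})\big)
\end{equation}
is a local move. Indeed, the three copies of $Y$ form a piece with $15$ vertices. This piece has genus $0$, two punctures, and five faces with one leg each, so its type is unchanged when its legs are permuted.

Glue copies of $Y$ in the pattern of a complete binary tree with levels $1,\dots,r$, and attach $2^r$ petals at the bottom. There are $2^{r+1}-2$ gluings, hence $3\cdot2^r-2$ punctures. Take the sum with enough extra petals to have $n$ punctures, and call the result $R$. It has the type of $\Omega'_n$.

By Lemmas \ref{lem:word} and \ref{lem:extract}, $R$ is $\approx$ to a word of petals that ends with the $2^r$ bottom punctures. Likewise $w$ is $\approx$ to a word that ends with the petals of $S$. Label the punctures of $R$ so that these two words coincide. Then $S$ is the set of bottom punctures, $w\approx R$, and hence $\pi w\approx\pi R$. It remains to show that $R\approx\pi R$.

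Each bottom position has an address in $\{0,1\}^r$, the sequence of branches leading to it. Identify $S$ with $\{0,1\}^r$ by means of the addresses in $R$. Say that a graph of the same shape as $R$ has \emph{order} $(\tau_1,\dots,\tau_r)$ if each $x\in S$ sits at the address $(x_{\tau_1},\dots,x_{\tau_r})$. The labels of the other punctures play no role.

For $i<r$, applying \eqref{eq:swap} at every copy of $Y$ on level $i$ exchanges $\tau_i$ and $\tau_{i+1}$. Doing this for all odd $i$ is a single local move, and so is doing it for all even $i$. Together, these two moves permute the entries of the order by a product of all $r-1$ adjacent transpositions, which is an $r$-cycle. Iterating, we obtain graphs $R=R_1,R_2,\dots,R_r$ with
$$d(R_j,R_{j+1})\leq2K,$$
whose orders have pairwise distinct last entries $i_1,\dots,i_r$.

In $R_j$, two punctures of $S$ attached to the same copy of $Y$ differ exactly in coordinate $i_j$. That copy and its two petals form a piece with seven vertices, whose type is unchanged when the two labels are exchanged. Thus
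$$d(R_j,\sigma R_j)\leq K\qquad\text{for all }\sigma\in\Pi_{i_j}.$$
By Lemma \ref{lem:benes}, we can write $\pi=\sigma_1\cdots\sigma_r\,\sigma'_{r-1}\cdots\sigma'_1$ with $\sigma_j,\sigma'_j\in\Pi_{i_j}$. Consider the sequence
$$R_1,\ \ \sigma_1R_1,\ \ \sigma_1R_2,\ \ \sigma_1\sigma_2R_2,\ \ \dots,\ \ \sigma_1\cdots\sigma_rR_r,\ \ \sigma_1\cdots\sigma_rR_{r-1},\ \ \dots,\ \ \pi R_1,$$
in which the index goes up to $r$ and back down. It gives $d(R,\pi R)\leq(2r-1)K+2(r-1)\cdot2K\leq6Kr$. As $r\leq\log n$, we have $R\approx\pi R$.
\end{proof}

Lemma \ref{lem:mark}(b) now gives the result for spheres.

\begin{theorem}\label{thm:sphere}
For $n\geq3$, we have $\diam(\MFS(\Sigma_{0,n}))\leq A\log n$.
\end{theorem}

A ring is a marked petal, so the same sorting procedure also moves holes and the ends of rings. This is the form in which we will use it.

\begin{proposition}\label{prop:move}
Let $w$ and $w'$ be words with the same letters, which coincide after all petals, holes and ends of rings are deleted. Then $w\approx w'$.
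\end{proposition}

\begin{proof}
Suppose first that all letters are legs or petals. Lemma \ref{lem:extract} moves the petals to the end of both words. Choose a tree in which they are the leaves of a subtree. This subtree and the petals form a piece to which Theorem \ref{thm:disk} applies.

In general, call one end of each ring first and the other second. Cut every band, cut every ring off its second end, and cut the ring of every hole off its comb. The piece containing the root is a word of legs and petals, in which some petals have been marked. By the first case and Lemma \ref{lem:mark}(a), we can move its petals, marked or not, to any positions we like. That is, we can move the petals, holes and first ends of $w$ freely. Do this so that the word agrees with $w'$ when second ends are ignored. Then repeat the argument with the roles of first and second ends exchanged, to put the second ends in place.
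\end{proof}

\section{Surfaces with genus}\label{sec:genus}

Let $\Gamma'_g$ be the surface of genus $g\geq1$ with one boundary curve, one marked point on that curve, and no punctures. We call its dual graphs \emph{blocks} of genus $g$. They are the graphs with one leg and one face, and they have $4g-1$ vertices and $6g-2$ edges. By convention, the block of genus $0$ is empty and is omitted from sums.

A sum of blocks is a block. The word formed by the two ends of one ring is a block $H$ of genus $1$. We write $kH$ for the sum of $k$ copies of $H$.

\begin{theorem}\label{thm:block}
Every block $M$ of genus $g$ satisfies $M\approx gH$. In particular, there is a constant $B>0$ such that $\diam(\MFS(\Gamma'_g))\leq B\log(g+1)$.
\end{theorem}

The proof rests on four lemmas. The first converts disjoint cycles into handles.

\begin{lemma}\label{lem:split}
If a block $M$ of genus $g$ contains $k$ vertex-disjoint cycles, then there is a block $M'$ of genus $g-k$ such that
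$$M\approx kH+M'\approx M'+kH.$$
\end{lemma}

\begin{proof}
Each cycle has third half-edges on both sides, since otherwise one side would be a face missing the root. By Lemma \ref{lem:cycles}(b), we may assume that the cycles are rings.

When the face enters a ring through a third half-edge, it runs once around that side of the ring and leaves through the same half-edge. This half-edge is not the root, or the face would miss the other side of the ring. It is not glued to a third half-edge of a ring either, or the face would miss the root. Erasing these excursions from the face leaves a walk that avoids the rings and visits every other vertex. So removing the rings leaves a connected graph, and $M$ is a word made of bands and $k$ rings.

By Proposition \ref{prop:move}, we can move the ends of the rings, in adjacent pairs, to the beginning or to the end of the word. This gives $kH+M'$ and $M'+kH$, where $M'$ is the word formed by the bands. Since $M$ has one face and genus $g$, the graph $M'$ is a block of genus $g-k$.
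\end{proof}

Let $\overline M$ be the mirror image of $M$, obtained by reversing all cyclic orders.

\begin{lemma}\label{lem:mirror}
Every block $M$ of genus $g$ satisfies $M+\overline M\approx2gH$ and $\overline M+M\approx2gH$.
\end{lemma}

\begin{proof}
A spanning tree presents $M$ as a word $x_1\cdots x_m$ with $2g$ bands, where $m=4g$. Then $M+\overline M$ is the word $x_1\cdots x_m\,\bar x_m\cdots\bar x_1$, in which $\bar x_i,\bar x_j$ form a band exactly when $x_i,x_j$ do.

Choose as its tree a path $u_1,\bar u_1,u_2,\bar u_2,\dots,u_{m-1},\bar u_{m-1},u_m$ starting at the root, and put $\bar u_m=u_m$. Attach $x_i$ on the left of $u_i$ and $\bar x_i$ on the right of $\bar u_i$. The leaves then come in the required order. Each band $x_i,x_j$ of $M$ gives a cycle through $u_i,u_j,\bar u_j,\bar u_i$, which is a triangle if $i$ or $j$ equals $m$. These are $2g$ vertex-disjoint cycles in a block of genus $2g$, so Lemma \ref{lem:split} gives the first claim. The second is the first applied to $\overline M$.
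\end{proof}

The next lemma is a standard girth estimate, of the kind used by Erd\H{o}s and P\'osa \cite{EP}.

\begin{lemma}\label{lem:girth}
A multigraph of maximal degree at most $3$, with $\nu\geq1$ vertices and at least $5\nu/4$ edges, contains a cycle of length at most $8\log(2\nu)$.
\end{lemma}

\begin{proof}
We may assume that there is no cycle of length at most $4$. Pass to a minimal non-empty subgraph with at least $5/4$ times as many edges as vertices. It has no vertex of degree at most $1$, and no path of four vertices of degree $2$, since deleting either would give a smaller such subgraph. So at least $2^j$ non-backtracking walks of length $4j$ start at any given vertex. For $j=\lfloor\log\nu\rfloor+1$, two of them end at the same vertex. Their union contains a cycle of length at most $8j$.
\end{proof}

Used greedily, this only gives about $g/\log g$ disjoint cycles in a block. To get linearly many, we shrink the cycles already found, which frees vertices for new ones.

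\begin{lemma}\label{lem:quarter}
For every block $M$ of genus $g\geq1$, there are an integer $k\geq g/4$ and a block $M'$ of genus $g-k$ such that $M\approx kH+M'\approx M'+kH$.
\end{lemma}

\begin{proof}
Put $L=8\log(8g)$. We maintain a family of $k$ vertex-disjoint cycles of total length $m$, starting with the empty family. As long as $k<g/4$, we do one of the following.

If $m<g$, we add a cycle without making any flip. Deleting the vertices of the family removes at most $2m$ edges. This leaves $\nu=4g-1-m$ vertices and at least
$$6g-2-2m=\nu+(2g-1-m)\geq\nu+g>\tfrac54\nu$$
edges. By Lemma \ref{lem:girth}, there is a cycle of length at most $L$ disjoint from the family, and we add it.

If $m\geq g$, we apply the local move of Lemma \ref{lem:cycles}(a). Since $\lfloor\ell/3\rfloor\geq(\ell-2)/3$, this decreases $m$ by at least $(m-2k)/3>g/6$.

Whenever a local move is applied, fewer than $g/4$ cycles have been added, so the additions have increased $m$ by less than $gL/4$ in total. As $m$ is never negative, there are fewer than
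$$\frac{gL/4}{g/6}=\frac{3L}{2}$$
local moves. So the process stops after $O(\log(g+1))$ simultaneous flips, at a block containing $k\geq g/4$ disjoint cycles. Lemma \ref{lem:split} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Since $(3/4)^7<1/7$, at most seven applications of Lemma \ref{lem:quarter} give
$$M\approx M_0+(g-h_0)H,$$
where $M_0$ is a block of genus $h_0\leq g/7$. If $h_0=0$ we are done.

Otherwise, use Lemma \ref{lem:quarter} to \emph{define} blocks $M_1,\dots,M_t$ of genera $h_1,\dots,h_t$, with $M_t$ empty, such that for $0\leq i<t$
\begin{equation}\label{eq:step}
M_i\approx k_iH+M_{i+1},\qquad k_i=h_i-h_{i+1},\qquad h_{i+1}\leq\tfrac34h_i .
\end{equation}
The constant implicit in \eqref{eq:step} is the same for all $i$. We do not carry out these transformations one after another. Instead, we use the handles already split off to create all the $M_i$ at once. There are enough of them, because
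$$2\sum_{i=1}^{t-1}h_i\leq6h_0\leq g-h_0 .$$
Put $q=g-h_0-2\sum_{i=1}^{t-1}h_i\geq0$. With summands written in order of increasing $i$, we have
\begin{align*}
M_0+(g-h_0)H
&\approx M_0+\sum_{i=1}^{t-1}\big(\overline{M_i}+M_i\big)+qH\\
&\approx\big(k_0H+M_1\big)+\sum_{i=1}^{t-1}\Big(\overline{M_i}+\big(k_iH+M_{i+1}\big)\Big)+qH\\
&\approx k_0H+\sum_{i=1}^{t-1}\Big(\big(M_i+\overline{M_i}\big)+k_iH\Big)+qH\\
&\approx gH .
\end{align*}
The first line regroups the handles and applies Lemma \ref{lem:mirror} to each group $2h_iH$. The second applies \eqref{eq:step} to each of $M_0,\dots,M_{t-1}$. The third only changes the tree of the sum, as $M_t$ is empty. The last applies Lemma \ref{lem:mirror} to each $M_i+\overline{M_i}$ and changes the tree once more.

In each line the replacements take place in disjoint pieces with fewer than $4g$ vertices, so they run at the same time. Each of the four lines therefore costs $O(\log(g+1))$ simultaneous flips, with a constant independent of $t$.
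\end{proof}

By Lemma \ref{lem:mark}(b), the same bound holds for closed surfaces with one marked point.

\begin{theorem}\label{thm:genus}
For $g\geq1$, we have $\diam(\MFS(\Sigma_{g,1}))\leq B\log(g+1)$.
\end{theorem}

\section{Hybrid surfaces}\label{sec:hybrid}

We can now prove the upper bound in Theorem \ref{thm:general}.

\begin{theorem}\label{thm:hybrid}
There is a constant $D>0$ such that $\diam(\MFS(\Sigma))\leq D\log(N+1)$ for every marked surface $\Sigma$ whose triangulations have $N$ triangles.
\end{theorem}

\begin{proof}
Polygons are covered by Theorem \ref{thm:polygon}. By Lemma \ref{lem:mark}(b), a closed surface can be replaced by a surface with boundary and one more triangle. So suppose that $\Sigma$ has a boundary curve $B_0$ and is not a polygon.

Let $P_1,\dots,P_s$ be the petals of its punctures, and let $Q_1,\dots,Q_{b-1}$ be the holes of its other boundary curves. By Lemma \ref{lem:word} and Proposition \ref{prop:move}, any graph $G$ of the type of $\Sigma$ is $\approx$ to the comb of $B_0$ glued to
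$$M+P_1+\dots+P_s+Q_1+\dots+Q_{b-1},$$
where $M$ is a possibly empty word of bands. There are $s+b$ faces in all, and $s+b-1$ of them lie inside the petals and holes. So $M$ is a block, and its genus is $g$. By Theorem \ref{thm:block}, $G$ is $\approx$ to the comb of $B_0$ glued to
\begin{equation}\label{eq:normal}
H+\dots+H+P_1+\dots+P_s+Q_1+\dots+Q_{b-1},
\end{equation}
where there are $g$ copies of $H$ and the tree of the sum is a comb. This graph does not depend on $G$.
\end{proof}

For $\Sigma_{g,n}$ we have $N=4g+2n-4$ and $g+n\geq2$, so Theorem \ref{thm:intro} follows.

\section{Lower bounds and further questions}\label{sec:lower}

For $\Sigma_{g,n}$, a logarithmic lower bound is deduced in \cite{DP} from the diameter of the ordinary modular flip graph. The following direct argument covers all surfaces. It does not use labels or orientations, so it also applies when marked points are unlabelled. It gives the lower bound in Theorem \ref{thm:general}.

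\begin{proposition}\label{prop:lower}
If $N>16$, then
$$\diam(\MFS(\Sigma))\geq\log\frac{\sqrt N-4}{2\lceil\log(N+1)\rceil}.$$
\end{proposition}

\begin{proof}
Let $\Delta(G)$ be one more than the diameter of $G$ as an abstract graph. Suppose that $G$ and $G'$ differ by a simultaneous flip. Contracting the flipped edges in $G$ and in $G'$ gives the same abstract graph, whose diameter is at most that of $G$. A path of length $\ell$ in it lifts to a path of length at most $2\ell+1$ in $G'$, with any prescribed lifts of its endpoints. Hence $\Delta(G')\leq2\Delta(G)$. It is therefore enough to find one graph of the type of $\Sigma$ with $\Delta\leq2\lceil\log(N+1)\rceil$, and another with $\Delta\geq\sqrt N-4$.

For the first, take any graph and cut the edges outside a spanning tree. This leaves a tree with $N+2$ legs. Replace it by a balanced rooted tree with the same legs. The new tree has $N+1$ leaves, and its vertices lie on $\lceil\log(N+1)\rceil$ levels.

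For the second, if $\Sigma$ is a polygon take a comb, which has $\Delta=N$. If $\Sigma$ has boundary and is not a polygon, take the graph built from \eqref{eq:normal}. Let $t$ be the larger of $g+s+b-1$ and the maximal number of marked points on a boundary curve. The graph contains a comb with $t$ leaves whose edges are all separating, so $\Delta\geq t-1$. Moreover
$$N\leq4(g+s+b)+bt\leq(t+1)(t+4)\leq(t+3)^2,$$
so $\Delta\geq\sqrt N-4$.

If $\Sigma=\Sigma_{g,n}$ is closed, take \eqref{eq:normal} with $g$ handles and $n-1$ petals, delete the root, and smooth out its vertex. Then $\Delta\geq g+n-3\geq N/4-2\geq\sqrt N-4$.
\end{proof}

The order of growth of $\diam(\MFS(\Sigma))$ is thus the same for all orientable surfaces with a given number of triangles. The leading constant remains unknown. It would be interesting to know whether $\diam(\MFS(\Sigma_{g,n}))/\log(g+n)$ converges when one of $g,n$ is fixed and the other grows, and whether labelling the points changes the limit.

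One can also label arcs rather than marked points, with a flipped arc passing its label to the new diagonal. For polygons, Bose, Lubiw, Pathak and Verdonschot \cite{BLPV} show that the diameter under simultaneous flips then lies between the orders $\log N$ and $(\log N)^2$. Our method does not close this gap, because the move \eqref{eq:swap} needs loops based at many different punctures. It is natural to ask whether a second logarithm is really necessary in that setting.

\end{document}
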